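\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pbm}{Problem}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{A sharp isoperimetric inequality\\ for the skeleta of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-skeleton of a Euclidean simplex is the union of its $k$-dimensional faces.
We prove that, for all $1\le j<i\le n$, the regular simplex is the only $n$-simplex that maximizes the volume of the $i$-skeleton when the volume of the $j$-skeleton is given.
This removes the squares from a theorem of R.~M.~Tanner of 1974.
The same holds for sums of $p$-th powers of the volumes of the faces when $0<p<2$, whereas for every $p>2$ it fails in high dimensions.
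The proof is an entropy argument with two geometric ingredients:
a rule for distributing the volume of each face among its vertices so that all vertices receive the same total,
and a weighted inequality between the volume of a simplex and those of its facets.
\end{abstract}

\noindent{\bf Keywords:} regular simplex, skeleton, isoperimetric inequality, Gram determinant, entropy.

\smallskip
\noindent{\small{\bf 2020 Mathematics Subject Classification:} Primary: 52A40; secondary: 52B60, 51M16.}

\section{Introduction}

One of the oldest kinds of extremal problem asks how large one measure of a polytope can be when a measure of lower dimension is given.
An $n$-dimensional polytope carries $n$ obvious measures $\zeta_1,\dots,\zeta_n$, where $\zeta_k$ is the sum of the volumes of its $k$-dimensional faces.
Thus $\zeta_1$ is the total edge length, $\zeta_{n-1}$ is the surface area and $\zeta_n$ is the volume.
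In 1964 H.~G.~Eggleston, B.~Gr\"unbaum and V.~Klee \cite{egk} raised the question of bounding the ratios $\zeta_i^{1/i}/\zeta_j^{1/j}$ for $j<i$.
In this paper we determine the exact maximum of every one of these ratios among simplices.

Two groups of results on simplices are classical.
The first concerns {\em products\/} of volumes.
G.~Korchm\'aros \cite{ko}, confirming a conjecture of D.~Veljan, showed that the regular simplex has the largest volume for a given product of edge lengths.
J.~Zhang and L.~Yang \cite{zy} showed the same for a given product of the volumes of the facets.
Together with the inequality of arithmetic and geometric means, inequalities of this kind settle the case $i=n$.
For $i<n$ they bound the product of the volumes of the $i$-dimensional faces, but not their sum.

The second group concerns sums of {\em squares}.
R.~M.~Tanner \cite{ta} proved in 1974 that, if the sum of the squared edge lengths is fixed, then the regular simplex maximizes the sum of the squared volumes of the $i$-dimensional faces for every $i$.
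Yang and Zhang \cite{yz,zy} compared any two dimensions, and also allowed masses at the vertices.
By the Cauchy--Schwarz inequality the squares can be removed from the quantity to be maximized, as Tanner observed, but this argument does not remove them from the constraint.
We refer to the remaining question, whether the regular simplex maximizes $\zeta_i$ for given $\zeta_j$, as {\em Tanner's problem}.\footnote{The paper \cite{ta} presents several unsolved conjectures related to its theorem. The formulation used here is ours and is not a quotation from it.}
To our knowledge it has been open in general dimension even for the total area of the triangles and the total edge length.
The difficulty is that sums of squared volumes are symmetric functions of the eigenvalues of a single matrix (see Appendix~\ref{ap_two}), while the sums $\zeta_k$ are not.
A related question for parallelotopes, with exponents other than $2$, was studied by S.~Brazitikos and F.~McIntyre \cite{bm}.

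\bigskip

We solve Tanner's problem for all $n$, $i$ and $j$.
The starting point is that a $k$-dimensional face has $k+1$ vertices, whereas its volume is homogeneous of degree $k$.
We therefore single out one vertex of each face as its {\em root}.
Theorem~\ref{thm_root} shows that, when a face is chosen with probability proportional to its volume, its root can be chosen by a rule of a very simple form so as to be uniformly distributed over all the vertices.
Deleting one of the other vertices produces a random face of dimension $k-1$, whose volume is controlled by Theorem~\ref{thm_facet}.
The unequal treatment of the vertices causes a loss in this control of the volume and a gain in entropy.
These turn out to be multiples of the same function, and the gain is exactly twice the loss.

\subsubsection*{The inequality for the skeleta of a simplex}

Let $n\ge 2$, let $I:=\{0,1,\dots,n\}$, and let $x_0,\dots,x_n$ be points of a Euclidean space.
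For $S\subset I$ with $|S|=k+1$ we denote by $\vol(S)$ the $k$-dimensional volume of the convex hull of $\{x_a\mid a\in S\}$, and we put
$$
v(S):=\frac{2^{k/2}\,k!}{\sqrt{k+1}}\,\vol(S).
$$
With this normalization a regular $k$-simplex of edge length $\ell$ has $v=\ell^k$.
For $p\ne0$ and $1\le k\le n$ define
$$
M_k(p):=\Biggl(\binom{n+1}{k+1}^{-1}\sum_{|S|=k+1}v(S)^p\Biggr)^{1/(pk)} .
$$
This is the edge length of the regular $n$-simplex with the same sum of $p$-th powers of the volumes of the $k$-dimensional faces.

\begin{thm}\label{thm_main}
Let $0<p<2$. Every $n$-simplex satisfies
\begin{equation}\label{eq_main}
M_1(p)\ge M_2(p)\ge\dots\ge M_n(p),
\end{equation}
and all these inequalities are strict unless the simplex is regular.
In particular, for $1\le j<i\le n$,
\begin{equation}\label{eq_zeta}
\left(\frac{2^{i/2}\,i!}{\binom{n+1}{i+1}\sqrt{i+1}}\;\zeta_i\right)^{1/i}
\le
\left(\frac{2^{j/2}\,j!}{\binom{n+1}{j+1}\sqrt{j+1}}\;\zeta_j\right)^{1/j},
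\end{equation}
with equality if and only if the simplex is regular.
\end{thm}

For example, the total area of the triangles of an $n$-simplex satisfies
$$
\zeta_2\le\frac{\sqrt3\,(n-1)}{6n(n+1)}\,\zeta_1^2 .
$$
The two groups of classical results are the endpoints $p=0$ and $p=2$ of (\ref{eq_main}).
The range of exponents cannot be enlarged beyond them (see Theorem~\ref{thm_sharp}).

We shall prove a more general statement, which extends the inequality of Zhang and Yang for mass-point systems.
Give each point $x_a$ a mass $m_a>0$, and write $m^S:=\prod_{a\in S}m_a$ and $m(S):=\sum_{a\in S}m_a$.
For a fixed $p>0$ put
$$
Z_k:=\sum_{|S|=k+1}m^S\,v(S)^p,\qquad
W_k:=\left(\frac{(k+1)\,Z_k}{\binom nk\,m(I)}\right)^{1/k}.
$$
If all masses are $1$, then $W_k=M_k(p)^p$.

\begin{thm}\label{thm_mass}
Let $0<p<2$. For arbitrary points $x_0,\dots,x_n$, not necessarily affinely independent, and arbitrary positive masses,
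$$
W_1\ge W_2\ge\dots\ge W_n .
$$
If $W_{k-1}=W_k>0$ for some $k$ with $2\le k\le n$, then the points are the vertices of a regular $n$-simplex and all masses are equal.
\end{thm}

\section{Preliminaries}\label{sec_pre}

This section collects the facts on volumes and on entropy that we need.

Let $S=\{a_0,\dots,a_k\}$ and put $\Delta(S):=k!\,\vol(S)$, so that
\begin{equation}\label{eq_delta}
\Delta(S)^2=2^{-k}(k+1)\,v(S)^2 .
\end{equation}
The number $\Delta(S)^2$ is the Gram determinant of the edges issuing from any one vertex of $S$.
Equivalently, $\Delta(S)$ is the Euclidean norm of their exterior product.
If $o$ is any point and $y_a:=x_a-o$, then multilinearity gives
\begin{equation}\label{eq_cone}
(y_{a_1}-y_{a_0})\wedge\dots\wedge(y_{a_k}-y_{a_0})
=\sum_{s=0}^k(-1)^s\,y_{a_0}\wedge\dots\wedge\widehat{y_{a_s}}\wedge\dots\wedge y_{a_k},
\end{equation}
where the hat marks an omitted factor.

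For random variables with finitely many values, $H(Y)$ denotes the Shannon entropy and $H(Y\mid Y')=H(Y,Y')-H(Y')$ the conditional entropy.
The relative entropy of two probability vectors is $D(\alpha\,\|\,\beta)=\sum_y\alpha_y\log(\alpha_y/\beta_y)$.
It is nonnegative, it vanishes only for $\alpha=\beta$, and it does not increase when two joint laws are replaced by their marginals; see \cite[Chapter~2]{ct}.
Its nonnegativity gives Gibbs' inequality: if $g\ge0$ is a function on a finite set and $g(Y)>0$ almost surely, then
\begin{equation}\label{eq_gibbs}
\log\sum_y g(y)\ \ge\ H(Y)+\E\log g(Y),
\end{equation}
with equality when the law of $Y$ is proportional to $g$.

The next proposition is the version of Han's inequality \cite{ha} for sampling without replacement.
The inequality in it is known; it is the case of a uniform matroid in the entropy contraction of M.~Cryan, H.~Guo and G.~Mousa \cite{cgm}.
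We include a proof because we need the case of equality.

\begin{prop}\label{prop_han}
Let $X_1,\dots,X_k$ be an exchangeable sequence of distinct random elements of a set of size $N\ge k$. For $1\le j\le k$ put
$$
D_j:=\log\frac{N!}{(N-j)!}-H(X_1,\dots,X_j).
$$
Then $D_j/j\le D_k/k$ for $1\le j<k$.
Equality holds only if $D_k=0$, that is, only if the sequence is uniformly distributed over all sequences of $k$ distinct elements.
\end{prop}

\begin{proof}
We have $D_j=d_1+\dots+d_j$, where
$$
d_s:=\log(N-s+1)-H(X_s\mid X_1,\dots,X_{s-1}).
$$
Let $s<k$ and condition on the values of $X_1,\dots,X_{s-1}$.
There remain $N':=N-s+1\ge2$ elements.
By exchangeability $X_s$ and $X_{s+1}$ have the same conditional law $\alpha$ on them, and $\alpha_y\le1/2$ because $X_s\ne X_{s+1}$.

The conditional contribution to $d_s$ is $\sum_y\alpha_y\log(N'\alpha_y)$.
The conditional contribution to $d_{s+1}$ is the relative entropy of the law of $(X_s,X_{s+1})$ with respect to the law that gives mass $\alpha_x/(N'-1)$ to each pair $(x,y)$ with $x\ne y$.
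Passing to second marginals, we see that it is at least
$$
\sum_y\alpha_y\log\frac{(N'-1)\,\alpha_y}{1-\alpha_y}
=\sum_y\alpha_y\log(N'\alpha_y)-\sum_y\alpha_y\log\frac{N'(1-\alpha_y)}{N'-1}.
$$
By Jensen's inequality and $\sum_y\alpha_y^2\ge1/N'$,
$$
\sum_y\alpha_y\log\frac{N'(1-\alpha_y)}{N'-1}\le\log\frac{N'(1-\sum_y\alpha_y^2)}{N'-1}\le0,
$$
and the last inequality is strict unless $\alpha$ is uniform.
Averaging gives $d_{s+1}\ge d_s$, with equality only if $d_s=0$.

Hence the means $D_j/j$ are nondecreasing.
If $D_j/j=D_k/k$ with $j<k$, then $d_1=\dots=d_k$, and so all of them vanish.
\end{proof}

\section{An existence theorem for equidistributed roots}\label{sec_root}

Given positive numbers $c_0,\dots,c_n$, we may divide the weight $m^Sv(S)^p$ of a face $S$ among its vertices in the proportions $c_a/c(S)$, where $c(S):=\sum_{a\in S}c_a$.
The following theorem says that the numbers can be chosen so that every vertex receives a total proportional to its mass, whatever its position may be.

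\begin{thm}\label{thm_root}
Let $0<p<2$ and $1\le k\le n$, and suppose that $Z_k>0$.
Let $\mu(S):=m^Sv(S)^p/Z_k$ for $|S|=k+1$.
Then there are positive numbers $c_0,\dots,c_n$ such that
\begin{equation}\label{eq_root}
\sum_{S\ni a}\mu(S)\,\frac{c_a}{c(S)}=\frac{m_a}{m(I)}\qquad\text{for every }a\in I .
\end{equation}
\end{thm}

\begin{proof}
We begin with a bound for the coboundary operator.
Let $B\subset I$ with $|B|\ge k+1$.
For a complex function $f$ on the $k$-element subsets of $B$, and for $S=\{a_0<\dots<a_k\}\subset B$, put
$$
\delta f(S):=\sum_{s=0}^k(-1)^s f(S\setminus\{a_s\}).
$$
For functions on the subsets of $B$ of a fixed size we write $\|f\|_p^p:=\sum_Tm^T|f(T)|^p$.
We claim that there is a number $\kappa_p<m(B)$ such that
\begin{equation}\label{eq_cob}
\|\delta f\|_p^p\le\kappa_p\,\|f\|_p^p\qquad\text{for all }f .
\end{equation}

For $0<p\le1$ we have $|\delta f(S)|^p\le\sum_{a\in S}|f(S\setminus\{a\})|^p$.
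Thus (\ref{eq_cob}) holds with $\kappa_p=\kappa:=\max_{T\subset B,\,|T|=k}m(B\setminus T)$, which is less than $m(B)$.

Next consider the exponent $2$.
Let $(e_a)_{a\in B}$ be the standard basis of $\R^B$, and let $e_T$ be the exterior product of the $e_a$ with $a\in T$, in increasing order.
For real $f$ put $\omega:=\sum_T\sqrt{m^T}\,f(T)\,e_T$ and $u:=\sum_{a\in B}\sqrt{m_a}\,e_a$.
Then
$$
u\wedge\omega=\sum_S\sqrt{m^S}\,\delta f(S)\,e_S .
$$
Expanding $\omega$ in an orthonormal basis that begins with $u/|u|$ shows that $|u\wedge\omega|\le|u|\,|\omega|$.
Hence $\|\delta f\|_2^2\le m(B)\|f\|_2^2$, and the same follows for complex $f$ by taking real and imaginary parts.

For $1<p<2$ write $1/p=(1-\theta)+\theta/2$ with $0<\theta<1$.
The Riesz--Thorin theorem \cite[Theorem~1.1.1]{bl} states that a linear operator of norm at most $A_1$ between $L^1$ spaces and at most $A_2$ between $L^2$ spaces has norm at most $A_1^{1-\theta}A_2^{\theta}$ between $L^p$ spaces.
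So $\delta$ has norm at most $\kappa^{1-\theta}m(B)^{\theta/2}<m(B)^{1/p}$.
This proves (\ref{eq_cob}).

\medskip

We now apply this to volumes. For nonempty $B\subset I$ and $r\in I\setminus B$ put
$$
Z(B):=\sum_{S\subset B,\ |S|=k+1}m^Sv(S)^p,\qquad
Y:=\sum_{T\subset B,\ |T|=k}m^Tv(T\cup\{r\})^p .
$$
We assert that
\begin{equation}\label{eq_step}
Z(B)\le m(B)\,Y,\qquad\text{with strict inequality if }Y>0 .
\end{equation}
This is clear if $|B|\le k$, since then $Z(B)=0$.
Otherwise, note that (\ref{eq_cob}) also holds for functions with values in a finite-dimensional Euclidean space.
Indeed, we can apply it to $\langle f,\xi\rangle$ and average over all unit vectors $\xi$, since the average of $|\langle z,\xi\rangle|^p$ is a fixed positive multiple of $|z|^p$.
Take $y_a:=x_a-x_r$ and let $f(T)$ be the exterior product of the $y_a$ with $a\in T$, in increasing order.
Then $|f(T)|=\Delta(T\cup\{r\})$, and $|\delta f(S)|=\Delta(S)$ by (\ref{eq_cone}).
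Both $S$ and $T\cup\{r\}$ have $k+1$ elements, so the factor converting $\Delta$ into $v$ is the same for both.
Thus (\ref{eq_step}) follows from (\ref{eq_cob}).

Since $Z(B\cup\{r\})=Z(B)+m_rY$, the quotient $Z(B\cup\{r\})/m(B\cup\{r\})$ is a weighted mean of $Z(B)/m(B)$ and $Y$, with positive weights.
By (\ref{eq_step}) it is at least $Z(B)/m(B)$.
It is strictly larger whenever $Z(B\cup\{r\})>0$, because $Y=0$ would force $Z(B)=0$ as well.
Adding the elements of $I\setminus B$ one at a time and using $Z(I)=Z_k>0$, we obtain
\begin{equation}\label{eq_hall}
\eta(B):=\frac{m(B)}{m(I)}-\sum_{S\subset B}\mu(S)>0\qquad\text{for }\emptyset\ne B\subsetneq I .
\end{equation}
Let $\eta>0$ be the least of these finitely many numbers.

\medskip

Finally consider the smooth function on $\R^I$ given by
$$
\Phi(t):=\sum_S\mu(S)\log\sum_{a\in S}e^{t_a}-\sum_{a\in I}\frac{m_a}{m(I)}\,t_a .
$$
It is unchanged when a constant is added to all the coordinates.
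Suppose that $\min_at_a=0$, and put $\tau:=\max_at_a$ and $B_s:=\{a\mid t_a\le s\}$.
For $0\le s<\tau$ the set $B_s$ is a nonempty proper subset of $I$, and therefore
$$
\Phi(t)\ge\sum_S\mu(S)\max_{a\in S}t_a-\sum_{a\in I}\frac{m_a}{m(I)}\,t_a
=\int_0^\tau\eta(B_s)\,ds\ge\eta\,\tau .
$$
Hence $\Phi$ attains its minimum over $\R^I$ at some point $t$.
With $c_a:=e^{t_a}$, the equations $\partial\Phi/\partial t_a=0$ are exactly (\ref{eq_root}).
\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Coning a cocycle from a vertex, as in (\ref{eq_cone}), is the device used by R.~Meshulam and N.~Wallach \cite{mw} to prove the coboundary expansion of the simplex.
The last step of the proof is the standard variational argument for matrix scaling, a subject that goes back to R.~Sinkhorn \cite{si}.
\item It matters that the proportions have the form $c_a/c(S)$.
For such a rule the relative chances of two vertices of a face do not depend on its other vertices.
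This will be used in (\ref{eq_posterior}).
\end{enumerate}

\section{A weighted facet inequality and the geometric means of the faces}\label{sec_facet}

We turn to the second ingredient, which concerns a single simplex.
Let $k\ge2$, and let $\pi=(\pi_a)_{a\in S}$ be a probability vector with positive entries on a set $S$ of size $k+1$.
Put $w_a:=1-\pi_a$, so that $\sum_aw_a=k$, and define
\begin{equation}\label{eq_L}
L(\pi):=\sum_{a\in S}\pi_a\log\pi_a-\sum_{a\in S}w_a\log w_a+k\log k-(k-1)\log(k+1).
\end{equation}

\begin{thm}\label{thm_facet}
With this notation the following hold.
\begin{enumerate}
\item[\rm(1)] $L(\pi)\ge0$, with equality if and only if $\pi$ is uniform.
\item[\rm(2)] If $v(S)>0$, then
\begin{equation}\label{eq_facet}
(k-1)\log v(S)\le\sum_{a\in S}w_a\log v(S\setminus\{a\})+\frac12\,L(\pi).
\end{equation}
If $\pi$ is uniform and equality holds, then the simplex $S$ is regular.
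\end{enumerate}
\end{thm}

The maximal volume of a simplex with given facet volumes was studied by L.~Gerber \cite{ge}.
The proof of (2) combines the Cauchy--Binet formula with the inequality of means, as in K.~Ball's computation of the Brascamp--Lieb constant \cite{ba}.

\begin{proof}
(1) Choose an element of $S$ with law $\pi$, and list the other elements in a uniformly random order as $X_1,\dots,X_k$.
Then $\Prob(X_1=a)=w_a/k$.
In the notation of Proposition~\ref{prop_han}, with $N=k+1$,
$$
D_k=\log(k+1)+\sum_a\pi_a\log\pi_a,\qquad
kD_1=k\log\frac{k+1}{k}+\sum_aw_a\log w_a .
$$
Thus $L(\pi)=D_k-kD_1\ge0$, and equality implies $D_k=0$, which means that $\pi$ is uniform.
The converse is immediate.

\medskip

(2) We work in the $k$-dimensional affine hull of $S$.
Let $\lambda_a$ be the barycentric coordinate functions, and put $g_a:=\Delta(S)\,\nabla\lambda_a$.
The height of $x_a$ over the opposite facet is $1/|\nabla\lambda_a|$, so $|g_a|=\Delta(S\setminus\{a\})$.
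For each $r\in S$, the vectors $\nabla\lambda_a$ with $a\ne r$ form the basis dual to the edges $x_a-x_r$.
Hence any $k$ of the vectors $g_a$ have Gram determinant $\Delta(S)^{2(k-1)}$.

Put $t_a:=w_a/|g_a|^2$ and $A:=\sum_at_a\,g_ag_a^{\mathsf T}$.
This positive definite matrix of order $k$ has trace $k$.
So $\det A\le1$, with equality only if $A$ is the identity.
By the Cauchy--Binet formula and the weighted inequality of means,
\begin{align*}
1\ge\det A
&=\Delta(S)^{2(k-1)}\Bigl(\prod_at_a\Bigr)\sum_a\frac1{t_a}\\
&\ge\Delta(S)^{2(k-1)}\Bigl(\prod_at_a\Bigr)\prod_a(\pi_at_a)^{-\pi_a}
=\Delta(S)^{2(k-1)}\prod_a t_a^{w_a}\pi_a^{-\pi_a}.
\end{align*}
Therefore
$$
\Delta(S)^{2(k-1)}\le\prod_a\Delta(S\setminus\{a\})^{2w_a}\,\pi_a^{\pi_a}\,w_a^{-w_a}.
$$
Substitute (\ref{eq_delta}) on both sides. The powers of $2$ cancel, and we obtain
$$
(k+1)^{k-1}v(S)^{2(k-1)}\le k^k\prod_av(S\setminus\{a\})^{2w_a}\,\pi_a^{\pi_a}\,w_a^{-w_a},
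$$
which is (\ref{eq_facet}).

Suppose that $\pi$ is uniform and that equality holds.
Then all the $t_a$ have a common value $t$, and $A$ is the identity.
For distinct $b,b'\in S$ it follows that
$$
|x_b-x_{b'}|^2=t\sum_a\langle g_a,x_b-x_{b'}\rangle^2=2t\,\Delta(S)^2 .
$$
So all the edges of $S$ have the same length.
\end{proof}

For uniform $\pi$, (\ref{eq_facet}) is the product inequality of \cite{zy}.
Averaging it over the $k$-dimensional faces of an $n$-simplex gives $M_k(0)\le M_{k-1}(0)$, where $M_k(0):=\lim_{p\to0}M_k(p)$ is the geometric mean of the numbers $v(S)^{1/k}$.
For $p>0$ the large faces count more than the small ones, and we shall need the nonuniform vectors supplied by Theorem~\ref{thm_root}.

\section{Proof of the inequality for the skeleta of a simplex}\label{sec_proof}

We prove Theorem~\ref{thm_mass}.
Fix $k$ with $2\le k\le n$.
If $Z_k=0$, then $W_k=0$ and there is nothing to prove, so we assume $Z_k>0$.
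Each $W_j$ is homogeneous of degree one in the masses, so we may also assume $m(I)=1$.

Let $\mu$ and $c$ be as in Theorem~\ref{thm_root}.
Choose a face $S$ with law $\mu$.
Given $S$, choose a root $R\in S$ with law
$$
\pi^S_a:=\frac{c_a}{c(S)}\qquad(a\in S),
$$
and list the other vertices of $S$ in a uniformly random order as $X_1,\dots,X_k$.
For $j\in\{k-1,k\}$ put $S_j:=\{R,X_1,\dots,X_j\}$.
Thus $S_k=S$, and $S_{k-1}$ is a facet of $S$.
Both have positive volume almost surely; in particular $W_{k-1}>0$.

By (\ref{eq_root}) we have $\Prob(R=a)=m_a$.
Given $R$, the sequence $X_1,\dots,X_k$ is exchangeable and takes distinct values in a set of size $n$.
For $j\in\{k-1,k\}$ define
\begin{align*}
\overline D_j&:=\log\frac{n!}{(n-j)!}-H(X_1,\dots,X_j\mid R),\\
\rho_j&:=\log(j+1)-H(R\mid S_j).
\end{align*}

\bigskip

We first express $W_k$, and bound $W_{k-1}$, in these terms.
Given $S_j$ and $R$, the order of $X_1,\dots,X_j$ is uniform.
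Computing $H(R,X_1,\dots,X_j)$ in two ways, we therefore get
$$
H(S_j)+H(R\mid S_j)+\log j!=H(R)+\log\frac{n!}{(n-j)!}-\overline D_j ,
$$
that is,
\begin{equation}\label{eq_entropy}
H(S_j)=H(R)+\log\frac{\binom nj}{j+1}-\overline D_j+\rho_j .
\end{equation}
Put $\beta:=\E\log m_{X_1}$.
Since $R$ has law $m$, we have $\E\log m_R=-H(R)$, and hence
\begin{equation}\label{eq_masses}
\E\log m^{S_j}=-H(R)+j\beta .
\end{equation}
Now apply (\ref{eq_gibbs}) to $S_j$ and the function $T\mapsto m^Tv(T)^p$ on the sets of size $j+1$.
By (\ref{eq_entropy}), (\ref{eq_masses}) and the definition of $W_j$,
\begin{equation}\label{eq_W}
j\log W_j\ \ge\ j\beta-\overline D_j+\rho_j+p\,\E\log v(S_j).
\end{equation}
For $j=k$ this is an equality, because $S_k$ has law $\mu$.
Multiply the case $j=k-1$ by $k$, and subtract $k-1$ times the case $j=k$.
The terms in $\beta$ cancel, and we obtain
\begin{equation}\label{eq_three}
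k(k-1)\log\frac{W_{k-1}}{W_k}\ \ge\ Q_1+Q_2+p\,Q_3,
\end{equation}
where
\begin{align*}
Q_1&:=(k-1)\overline D_k-k\overline D_{k-1},\\
Q_2&:=k\rho_{k-1}-(k-1)\rho_k,\\
Q_3&:=k\,\E\log v(S_{k-1})-(k-1)\,\E\log v(S_k).
\end{align*}

\bigskip

We next treat these three terms.
Proposition~\ref{prop_han}, applied for each value of $R$, gives
\begin{equation}\label{eq_Q1}
Q_1\ge0 .
\end{equation}

Write $w^S_a:=1-\pi^S_a$.
The vertex deleted from $S$ is $X_k$, and
\begin{equation}\label{eq_deleted}
\Prob(X_k=a\mid S)=w^S_a/k\qquad(a\in S).
\end{equation}
So Theorem~\ref{thm_facet}\,(2) gives
\begin{equation}\label{eq_Q3}
Q_3=\E\Bigl[\,\sum_{a\in S}w^S_a\log v(S\setminus\{a\})-(k-1)\log v(S)\Bigr]\ge-\frac12\,\E L(\pi^S).
\end{equation}

The term $Q_2$ can be computed exactly.
For $|T|=k$, $r\in T$ and $a\notin T$,
\begin{equation}\label{eq_posterior}
\Prob(S_{k-1}=T,\ X_k=a,\ R=r)=\frac{\mu(T\cup\{a\})}{k\,c(T\cup\{a\})}\;c_r .
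\end{equation}
Hence the law of $R$, given $S_{k-1}=T$ and $X_k=a$, is $(c_r/c(T))_{r\in T}$.
It does not depend on $a$, and therefore
$$
H(R\mid S_{k-1})=H(R\mid S_{k-1},X_k)=H(R\mid S,X_k).
$$
In terms of $S=T\cup\{a\}$ this law is $(\pi^S_r/w^S_a)_{r\ne a}$.
By (\ref{eq_deleted}),
\begin{align*}
k\,H(R\mid S_{k-1})
&=-\E\sum_{a\in S}\ \sum_{r\in S\setminus\{a\}}\pi^S_r\log\frac{\pi^S_r}{w^S_a}\\
&=\E\Bigl[-k\sum_{a\in S}\pi^S_a\log\pi^S_a+\sum_{a\in S}w^S_a\log w^S_a\Bigr].
\end{align*}
Also $H(R\mid S_k)=-\E\sum_{a\in S}\pi^S_a\log\pi^S_a$.
Comparing with (\ref{eq_L}), we find
\begin{equation}\label{eq_Q2}
Q_2=\E L(\pi^S).
\end{equation}

Inserting (\ref{eq_Q1}), (\ref{eq_Q3}) and (\ref{eq_Q2}) into (\ref{eq_three}), and using Theorem~\ref{thm_facet}\,(1), we conclude that
\begin{equation}\label{eq_final}
k(k-1)\log\frac{W_{k-1}}{W_k}\ \ge\ Q_1+\Bigl(1-\frac p2\Bigr)\E L(\pi^S)\ \ge\ 0 .
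\end{equation}
This proves $W_{k-1}\ge W_k$.

\bigskip

It remains to examine the case $W_{k-1}=W_k$.
Since $0<p<2$, we then have $Q_1=0$, $\E L(\pi^S)=0$, and equality in (\ref{eq_Q3}).

Every value of $R$ has positive probability.
By the case of equality in Proposition~\ref{prop_han}, the set $S\setminus\{R\}$ is uniformly distributed given $R$.
In other words,
\begin{equation}\label{eq_uniform}
\mu(S)\,\pi^S_r=\frac{m_r}{\binom nk}\qquad\text{whenever }|S|=k+1\text{ and }r\in S .
\end{equation}
In particular $\mu(S)>0$ for every $S$.
As $\E L(\pi^S)=0$, every $\pi^S$ is uniform, and then (\ref{eq_uniform}) shows that all masses are equal.
Finally, equality in (\ref{eq_Q3}) and Theorem~\ref{thm_facet}\,(2) show that every $k$-dimensional face is a nondegenerate regular simplex.
Since $k\ge2$, any two edges with a common vertex lie in such a face.
So all the distances $|x_a-x_b|$ with $a\ne b$ are equal and positive.
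This completes the proof of Theorem~\ref{thm_mass}.

Theorem~\ref{thm_main} is the case in which all masses are $1$ and the points are affinely independent, and (\ref{eq_zeta}) is the inequality $M_i(1)\le M_j(1)$.
For a regular simplex every $M_k(p)$ equals the edge length.
\hfill$\square$

\bigskip

Letting the number of points grow, we obtain a statement about random simplices.

\begin{cor}\label{cor_random}
Let $0<p<2$, and let $\xi_0,\xi_1,\dots$ be independent and identically distributed random points of $\R^d$ with $\E|\xi_0|^p<\infty$.
Let $V_k$ be the $k$-dimensional volume of the convex hull of $\xi_0,\dots,\xi_k$.
Then the sequence
$$
\left(\frac{2^{k/2}\,k!}{\sqrt{k+1}}\,\bigl(\E V_k^p\bigr)^{1/p}\right)^{1/k}\qquad(k=1,2,\dots)
$$
is nonincreasing.
No inequality between two of its terms can be improved by a factor independent of $d$.
\end{cor}

\begin{proof}
By (\ref{eq_cone}), $k!\,V_k\le\sum_{s=0}^k\prod_{a\ne s}|\xi_a|$, where $a$ runs over $0,\dots,k$. So $\E V_k^p<\infty$.
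Apply Theorem~\ref{thm_mass} to $\xi_0,\dots,\xi_n$ with unit masses.
By the strong law of large numbers for $U$-statistics \cite{ho}, the average of an integrable symmetric function over all $(k+1)$-element subsets of the sample tends almost surely to its expectation as $n\to\infty$.
This gives the monotonicity.
For the uniform law on the vertices of a regular $d$-simplex with unit edges, each term of the sequence tends to $1$ as $d\to\infty$.
\end{proof}

\appendix

\section{The inequality of Tanner, Yang and Zhang}\label{ap_two}

For comparison we recall the classical case $p=2$.
Place the points in $\R^n$ with their center of mass at the origin.
Let $e_k$ be the $k$-th elementary symmetric function of the $n$ eigenvalues of $\sum_am_ax_ax_a^{\mathsf T}$.
The Cauchy--Binet formula gives $\sum_{|S|=k+1}m^S\Delta(S)^2=m(I)\,e_k$, and hence
$$
W_k=2\left(e_k\Big/\binom nk\right)^{1/k}.
$$
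So for $p=2$ the chain $W_1\ge\dots\ge W_n$ is Maclaurin's inequality.
It also follows from Theorem~\ref{thm_mass} by letting $p\to2$.

At this endpoint the factor $1-p/2$ in (\ref{eq_final}) vanishes, and new cases of equality appear.
Let $u_0,\dots,u_n$ be orthonormal, let $\sigma_a>0$, and put $x_a:=\sqrt{\sigma_a/2}\;u_a$.
The Gram matrix of the edges issuing from a vertex is a diagonal matrix plus a matrix with constant entries, and its determinant gives
\begin{equation}\label{eq_ortho}
v(S)^2=\Bigl(\prod_{a\in S}\sigma_a\Bigr)\,\frac1{k+1}\sum_{a\in S}\frac1{\sigma_a}\qquad(|S|=k+1).
\end{equation}
With $p=2$ and $m_a=1/\sigma_a$ we get $W_k=1$ for all $k$, although the simplex need not be regular.

\section{Exponents outside the interval from $0$ to $2$}\label{ap_sharp}

The simplices (\ref{eq_ortho}) also show that the bound on $p$ is necessary, even with equal masses.

\begin{thm}\label{thm_sharp}
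Let $1\le j<i\le n$. Suppose either that $p<0$, or that $p>2$ and
$$
n+1>\frac{p}{p-2}\,(i+1)(j+1).
$$
Then there is an $n$-simplex with $M_i(p)>M_j(p)$.
\end{thm}

\begin{proof}
First let $p<0$.
In any $n$-simplex replace $x_0$ by $x_1+\varepsilon(x_0-x_1)$, and let $\varepsilon\to0$.
The faces containing both of these vertices have volume of order $\varepsilon$, and the volumes of the other faces tend to positive limits.
So $M_k(p)$ is of order $\varepsilon^{1/k}$, and $M_i(p)/M_j(p)\to\infty$.

Now let $p>2$.
Choose real numbers $s_0,\dots,s_n$ with mean $0$ and mean square $1$, and take $\sigma_a:=e^{\varepsilon s_a}$ in (\ref{eq_ortho}).
For $|S|=k+1$, denote by $\bar s$ and $\bar q$ the means of $s_a$ and of $s_a^2$ over $a\in S$.
Then
$$
\log v(S)^2=\varepsilon k\,\bar s+\frac{\varepsilon^2}2\,(\bar q-\bar s^{\,2})+O(\varepsilon^3).
$$
When $S$ is chosen uniformly, we have $\E\bar s=0$, $\E\bar q=1$ and $\E\bar s^{\,2}=\frac{n-k}{n(k+1)}$.
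Therefore
\begin{align*}
\log M_k(p)
&=\varepsilon^2\left(\frac{1-\E\bar s^{\,2}}{4k}+\frac{pk}8\,\E\bar s^{\,2}\right)+O(\varepsilon^3)\\
&=\frac{\varepsilon^2}{8n}\left(p(n+1)-pk-\frac{(p-2)(n+1)}{k+1}\right)+O(\varepsilon^3).
\end{align*}
It follows that
$$
\log\frac{M_i(p)}{M_j(p)}=\frac{(i-j)\,\varepsilon^2}{8n}\left(\frac{(p-2)(n+1)}{(i+1)(j+1)}-p\right)+O(\varepsilon^3),
$$
which is positive for small $\varepsilon>0$.
\end{proof}

Thus, for any fixed $j<i$, the inequality $M_i(p)\le M_j(p)$ holds for all simplices of all dimensions $n\ge i$ if and only if $0\le p\le2$.

\section{Further generalizations and open problems}

Theorem~\ref{thm_sharp} leaves room for exponents greater than $2$ when the dimension is bounded.
For instance, when $i=n$ the inequality holds for every $p\ge0$.

\begin{pbm}
For given $j<i<n$, determine all $p>2$ such that $M_i(p)\le M_j(p)$ for every $n$-simplex.
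\end{pbm}

For $p=2$, Maclaurin's inequality is a consequence of Newton's inequalities, which say that the sequence $W_k^k$ is log-concave.
Our argument compares only two dimensions at a time.

\begin{pbm}
Is the sequence $W_k^k$ log-concave for $0<p<2$?
\end{pbm}

Finally, Theorem~\ref{thm_facet} relies on the homogeneity of Euclidean volume, while Tanner's problem makes sense without it.

\begin{pbm}
Among hyperbolic $n$-simplices with a given volume of the $j$-skeleton, does the regular one maximize the volume of the $i$-skeleton for every $i>j$?
\end{pbm}

\end{document}
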